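\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Tor}{\mathrm{Tor}}

\title{On the classification of simply connected rational homology $7$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all simply connected rational homology $7$-spheres up to diffeomorphism, spin or not, with no restriction on their torsion. The invariants are a quadratic linking system and a secondary invariant with values in a finite group, and we determine which invariants occur. The finite group is given by explicit generators and relations in the spin case, and whenever the $2$-torsion of $H_2$ is cyclic.

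As an application we count the manifolds with $H_2\cong\Z/n$ and $H_3=0$ for every $n$. Exactly $28\gcd(n,24)$ of them are spin. This extends a recent classification by F.~Xu and corrects it at the prime $3$.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, manifolds are smooth, compact and oriented, diffeomorphisms preserve orientation, and (co)homology is integral unless coefficients are shown.

Most classification results for simply connected $7$-manifolds assume that $H_2$ is torsion free. The $2$-connected case was completed by Crowley \cite{Cr} and Crowley--Nordstr\"om \cite{CN1}. Extending the work of Kreck--Stolz \cite{KS}, Kreck \cite{Kr2} gave a diffeomorphism criterion for all torsion-free $H_2$ in terms of the characteristic numbers of a bordism. For a rational homology sphere these results apply only when $H_2=0$. Recently Xu \cite{Xu} studied two families with $H_2\neq0$ and $H_3=0$: the non-spin manifolds with $H_2\cong\Z/2$, and the manifolds with $H_2\cong\Z/p$ for an odd prime $p$. The general problem is left open there.

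\begin{problem}[{\cite[Problem 1]{Xu}}]
Determine the diffeomorphism types of all simply connected rational homology $7$-spheres.
\end{problem}

We give a complete system of invariants for this problem, together with a realization theorem.

Let $G$ be a finite abelian group and $w\colon G\to\Z/2$ a homomorphism. A \textbf{$(G,w)$-sphere} is a simply connected rational homology $7$-sphere $M$ with a \textbf{polarization}, that is, an isomorphism $H_2(M)\cong G$ which carries $w_2(M)$ to $w$. Every simply connected rational homology $7$-sphere can be polarized by some $(G,w)$.

We write $\Gamma$ for Whitehead's quadratic functor \cite{Wh}, $\gamma\colon A\to\Gamma(A)$ for the universal quadratic map, and $[a,b]=\gamma(a+b)-\gamma(a)-\gamma(b)$. Recall that $\Gamma(\Z/n)$ is cyclic of order $n\gcd(n,2)$, and that for free $A$ the group $\Gamma(A)$ consists of the symmetric bilinear forms on the dual $A^*$. The normal $2$-type $B$ of a $(G,w)$-sphere has fourth homology group and Wu class
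\begin{equation}\label{eq:H}
H=H(G)=\{(m,\xi)\in\Z\oplus\Gamma(G): m\equiv w_*\xi \bmod 2\},\qquad v(m,\xi)=\tfrac12(m+w_*\xi)\in\Z/2 .
\end{equation}
Here $m$ is the value of $p_1$, and $w_*\xi\in\Gamma(\Z/2)=\Z/4$. We put $\iota=(2,0)$ and abbreviate $(0,\xi)$ to $\xi$.

A \textbf{linking system} consists of an exact sequence and a function
\[
\mathrm{Ext}(G,\Z)\xrightarrow{\ \tau\ }H\xrightarrow{\ j\ }Q\longrightarrow T\longrightarrow0,\qquad q\colon Q\to\Q/2\Z .
\]
We require that $T$ is finite, that $qj=v$, and that for some nonsingular symmetric form $b\colon T\times T\to\Q/\Z$,
\[
q(z+z')=q(z)+q(z')+2b(\bar z,\bar z'),\qquad q(z)\equiv b(\bar z,\bar z)\bmod\Z .
\]
An isomorphism between two systems with the same $\tau$ is an isomorphism $h\colon Q\to Q'$ with $hj=j'$ and $q'h=q$. We put $A=\mathrm{coker}\,\tau$ and regard it as a subgroup of $Q$.

A $(G,w)$-sphere $M$ has a linking system $\cL(M)$, defined in Section \ref{sec:systems}. The map $\tau$ is cap product with $[M]$, the group $Q$ is $\pi_3$ of the stable frame bundle, $T=H_3(M)$, and $q$ refines the linking form.

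Write $G=\bigoplus\Z/n_i$ with generators $e_i$, and let $y_i$ be the corresponding generators of $\mathrm{Ext}(G,\Z)$. Call $\tau$ \textbf{admissible} if the free abelian group on symbols $x_i,t_i$ carries an integral symmetric trilinear form $\mu$ such that
\begin{enumerate}
\item[(a1)] $\mu$ vanishes on the span of the $x_i$ and on the span of the $x_i+n_it_i$;
\item[(a2)] $\mu(c,c,c)\equiv0\bmod 48$ whenever $c\equiv\sum w(e_i)x_i\bmod 2$;
\item[(a3)] $\tau(y_i)=\sum_j\mu(t_i,x_j,x_j)\gamma(e_j)+\sum_{j<k}\mu(t_i,x_j,x_k)[e_j,e_k]$.
\end{enumerate}

Next we describe the range of the secondary invariant. For a finitely generated abelian group $A$ with a surjection $v\colon A\to\Z/2$, let
\[
\cW(A)=\big\langle\,(1,\gamma(a)) : v(a)=1\,\big\rangle\subset\Z\oplus\Gamma(A).
\]
The tautological class $u\in H^4(B;H)$ has a Pontryagin square $\fP(u)\in H^8(B;\Gamma(H))$. As $X$ runs over the closed $8$-dimensional $B$-manifolds, the characteristic numbers
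\[
\theta(X)=\big(\sigma(X),\langle\fP(u),[X]\rangle\big)
\]
form a subgroup $I\subset\cW(H)$. Here $\sigma$ is the signature. For $A=\mathrm{coker}\,\tau$ we set
\[
C(\tau)=\cW(A)\big/(\text{image of }I).
\]
This group is finite, because $\cW(A)$ and the image of $\Omega_8^{Spin}$ in it both have rank two.

\begin{thm}\label{thm:main}
Let $G$ be any finite abelian group and $w\colon G\to\Z/2$ any homomorphism.
\begin{enumerate}
\item Let $M_0,M_1$ be $(G,w)$-spheres. Every isomorphism $h\colon\cL(M_0)\to\cL(M_1)$ has an invariant $\delta(h)\in C(\tau)$, which is additive under composition. The isomorphism $h$ is induced by a polarization-preserving diffeomorphism if and only if $\delta(h)=0$.
\item For every $M_0$, every element of $C(\tau)$ equals $\delta(h)$ for some $M_1$ and $h$.
\item A linking system is isomorphic to that of a $(G,w)$-sphere if and only if $\tau$ is admissible. If $G$ is cyclic, this means $\tau=0$.
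\end{enumerate}
\end{thm}

Thus two simply connected rational homology $7$-spheres are diffeomorphic if and only if, for some polarizations, there is an isomorphism $h$ of linking systems with $\delta(h)=0$.

To make $C(\tau)$ explicit, choose a surjection $F\to G$ with $F$ free of finite rank, and define $H(F)$ by \eqref{eq:H}. Call $c\in F^*$ \emph{characteristic} if it reduces to $w$ modulo $2$. The class $p_1$ and the products $xx'$ with $x,x'\in F^*$ are linear forms on $H(F)$. Consider the pairs $(\sigma,\chi)\in\Z\oplus\Gamma(H(F))$ such that $\chi(xx',x''x''')$ is symmetric in all four arguments and
\begin{equation}\label{eq:P}
P(c)=\frac{\chi(c^2,c^2)}{384}-\frac{\chi(p_1,c^2)}{192}+\frac{\chi(p_1,p_1)-4\sigma}{896}
\end{equation}
is an integer for every characteristic $c$. Let $I_0\subset\Z\oplus\Gamma(H)$ be the image of the group of these pairs.

\begin{thm}\label{thm:I}
\begin{enumerate}
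\item $I_0$ is a subgroup of $I$, and $I/I_0$ is a finite $2$-group.
\item Suppose that $w=0$, or that the Sylow $2$-subgroup of $G$ is cyclic. Then $I$ is generated by $I_0$ and the elements
\begin{equation}\label{eq:exc}
\big(1,\gamma(\iota+\gamma(a))\big),\qquad \big(0,[\gamma(a),[b,c]]+[[a,b],[a,c]]\big),
\end{equation}
where $a,b,c\in\ker w$ have order at most $2$. If the Sylow $2$-subgroup is cyclic, the second family is not needed.
\end{enumerate}
\end{thm}

These theorems give exact counts.

\begin{thm}\label{thm:count}
Consider closed simply connected $7$-manifolds with $H_3=0$, up to diffeomorphism.
\begin{enumerate}
\item There are $28\gcd(n,24)$ spin manifolds with $H_2\cong\Z/n$.
\item Let $n$ be even. The number of non-spin manifolds with $H_2\cong\Z/n$ is $7\gcd(n/2,24)$ if $16\nmid n$, and $42\gcd(n,3)$ if $16\mid n$. Their inertia group is $\Z/4$ if $8\nmid n$, and $\Z/2$ if $n\equiv8\bmod16$. If $16\mid n$ it is $0$ or $\Z/2$, and both occur.
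\item For a prime $p\geqslant5$ there are $112$ manifolds with $H_2\cong(\Z/p)^2$.
\end{enumerate}
\end{thm}

\begin{rmk}
Statement 2 for $n=2$ and Statement 1 for primes $n\geqslant5$ are due to Xu \cite[Theorems 1.1 and 1.2]{Xu}. For $n=3$ we find $84$ manifolds, whereas \cite[Theorem 1.2]{Xu} asserts that there are $28$. Remark \ref{rmk:three} locates the error and exhibits the missing manifolds.
\end{rmk}

\begin{rmk}
Theorem \ref{thm:main} has no exceptions, but we do not compute the $2$-group $I/I_0$ when $w\neq0$ and the Sylow $2$-subgroup of $G$ is not cyclic. Also, $\delta$ compares two manifolds. We turn it into an invariant of a single manifold only when $H_3=0$ and $\tau=0$.
\end{rmk}

\begin{rmk}
We work within Kreck's modified surgery \cite{Kr1}, as does \cite{Xu}. Quadratic linking forms, and the gluing of lattices along them, come from the $2$-connected theory \cite{Wa,Cr,CN1}. The group $\cW(A)$ is a Witt group of extended quadratic forms, and its description inside $\Z\oplus\Gamma(A)$ is due to Crowley and Nagy \cite{CNa}. It replaces the Arf type invariants of \cite{Xu}. The polynomial \eqref{eq:P} is the source of the Kreck--Stolz invariants. The failure of $\chi$ to be symmetric is a torsion analogue of the Bianchi--Massey tensor \cite{CN2}.
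\end{rmk}

Section \ref{sec:systems} defines $\cL(M)$ and Section \ref{sec:obstruction} defines $\delta$. We prove Theorem \ref{thm:main} in Section \ref{sec:classify} and Theorem \ref{thm:count} in Section \ref{sec:count}. Two ingredients are postponed. The bordism computations, including Theorem \ref{thm:I}, are in Section \ref{sec:bordism}, and the algebra of forms is in Section \ref{sec:witt}.

\section{$(G,w)$-spheres and their linking systems}\label{sec:systems}

\subsection{The normal $2$-type}

For a finitely generated abelian group $G$, let $B=B_G$ be the homotopy pullback of
\[
BSO\xrightarrow{\ w_2\ }K(\Z/2,2)\xleftarrow{\ w\ }K(G,2).
\]
A $B$-structure is a lift of the stable tangent bundle to $B$. The tangent and normal bundles have the same $w_2$, so this is equivalent to a normal structure in the sense of \cite{Kr1}. We denote the bordism groups by $\Omega_k(G)$. Two results of Kreck will be used.
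\begin{enumerate}
\item[(K1)] Surgery in the interior of a $B$-manifold of dimension $d$ makes its map to $B$ $\lfloor d/2\rfloor$-connected \cite[Proposition 4]{Kr1}.
\item[(K2)] Let $W,W'$ be $8$-dimensional $B$-manifolds with the same boundary, whose maps to $B$ are $4$-connected. If $W\cup-W'$ is $B$-null-bordant, then $W$ and $W'$ become diffeomorphic relative to the boundary after connected sums with copies of $S^4\times S^4$ \cite[Theorem 2]{Kr1}.
\end{enumerate}

\begin{lem}
$H_3(B)=0$, and the group $H_4(B)$ and the Wu class $v=v_4$ are given by \eqref{eq:H}.
\end{lem}

\begin{proof}
The space $B$ is simply connected with $\pi_2=G$, $\pi_3=0$ and $\pi_4=\Z$. Whitehead's sequence \cite{Wh} gives $H_3(B)=0$ and an exact sequence $\pi_4(B)\to H_4(B)\to\Gamma(G)\to0$. A generator of $\pi_4(B)$ has $p_1=2$. The lemma now follows from $\fP(w_2)=p_1+2w_4$ and $v_4=w_4+w_2^2$.
\end{proof}

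In particular $H^3(B)=\mathrm{Ext}(G,\Z)$. A closed $7$-dimensional $B$-manifold $f\colon M\to B$ therefore has the bordism invariant
\[
\tau\colon\mathrm{Ext}(G,\Z)\to H,\qquad \tau(y)=y\cap f_*[M].
\]
Since $v_4(M)=0$, we have $v\tau=0$.

Let $M$ be a $(G,w)$-sphere. As $H^1(M;\Z/2)=0$, the polarization determines a unique $B$-structure, and $f$ is $3$-connected. Put
\[
Q(M)=H_4(B,M)=\pi_4(B,M)=\pi_4(BSO,M).
\]
The last group is $\pi_3$ of the stable frame bundle, so $Q(M)$ is natural under diffeomorphisms. The map $H^3(B)\to H^3(M)$ is an isomorphism, so $\mathrm{im}\,\tau=f_*H_4(M)$ by duality. The pair $(B,M)$ thus gives the exact sequence
\[
\mathrm{Ext}(G,\Z)\xrightarrow{\ \tau\ }H\xrightarrow{\ j\ }Q(M)\longrightarrow H_3(M)\longrightarrow0 .
\]

\subsection{The quadratic function}

Let $W$ be a $B$-bordism with $\partial W=M_1\sqcup-M_0$. If $M_i$ is a $(G,w)$-sphere, we put $L_i=H_4(W,M_i)$ and write $g_i\colon L_i\to Q(M_i)$ for the natural map. Since $L_i\otimes\Q=H_4(W;\Q)$, the intersection form $\lambda$ of $W$ is defined on $L_i$, with rational values. We call $W$ \textbf{full} if both ends are $(G,w)$-spheres and $W\to B$ is $4$-connected. The superscript $\#$ denotes the dual lattice.

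\begin{lem}\label{lem:lattice}
Let $W$ be full and put $V=H_4(W)/\mathrm{torsion}$.
\begin{enumerate}
\item The form $\lambda$ is nondegenerate, and $V\subset L_i$ are lattices in $H_4(W;\Q)$. Moreover $L_1=L_0^\#$ and $V^\#/V=L_0/V\oplus L_1/V$.
\item Each $g_i$ is onto, $g_i^{-1}(A)=V$, and $g_0=g_1$ on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs $(W,M_i)$ are $3$-connected. By duality their homology is concentrated in degree $4$, and $L_i=\mathrm{Hom}(L_{1-i},\Z)$. As $H_3(W)=0$, there are exact sequences
\[
0\to H_4(M_i)\to H_4(W)\to L_i\to H_3(M_i)\to0 .
\]
So $H_4(M_i)$ is the torsion subgroup of $H_4(W)$, and $L_i/V=H_3(M_i)$. Likewise $V^\#=H^4(W)=H_4(W,\partial W)$, whence $V^\#/V=H_3(M_0)\oplus H_3(M_1)$. This proves Statement 1.

The map $g_i$ is onto because $H_4(B,W)=0$. It commutes with the boundary maps to $H_3(M_i)$, and on $V$ it is induced by $H_4(W)\to H$. This proves Statement 2.
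\end{proof}

\begin{lem}\label{lem:q}
For a $(G,w)$-sphere $M$ there is a unique function $q\colon Q(M)\to\Q/2\Z$ such that $q(g_0x)=\lambda(x,x)$ for every $B$-bordism $W$ starting at $M$ and every $x\in L_0$. It makes $\cL(M)=(\tau,Q(M),j,q)$ a linking system. At the other end of a full bordism, $q(g_1x)=-\lambda(x,x)$.
\end{lem}

\begin{proof}
Suppose $x\in H_4(W,M)$ and $x'\in H_4(W',M)$ have the same image in $Q(M)$. Then $x-x'$ has zero boundary, so it lifts to a class $z\in H_4(-W'\cup_MW)$. The image of $z$ in $H$ lies in $\ker j=\mathrm{im}\,\tau$, so $v(z)=0$. Hence $z\cdot z=\lambda(x,x)-\lambda'(x',x')$ is even, and $q$ is well defined.

Applying (K1) to $M\times[0,1]$ gives a full bordism. By Lemma \ref{lem:lattice}, $q$ is then defined on all of $Q(M)$, and $\lambda$ induces a nonsingular form $b$ on $L_0/V=H_3(M)$. The Wu formula gives $qj=v$. For the last claim, reverse the orientation of $W$.
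\end{proof}

\section{Identify the obstruction}\label{sec:obstruction}

In this section we define $\delta(h)$. A \textbf{form over $A$} is a unimodular symmetric lattice $(\Lambda,\lambda)$ with a homomorphism $g\colon\Lambda\to A$ such that $\lambda(x,x)\equiv v(gx)\bmod2$. The inverse form $\lambda^{-1}$ is an element of $\Gamma(\Lambda)$, and we put
\[
\theta(\Lambda)=\big(\sigma(\Lambda),\,g_*\lambda^{-1}\big).
\]
This lies in $\cW(A)$ by Proposition \ref{prop:witt}.

If $X$ is a closed $8$-manifold with a $4$-connected $B$-structure, then $H_4(X)$ is a form over $H$. Its inverse form is the cup product form, so $\theta(H_4(X))=\theta(X)$ by naturality of the Pontryagin square. Together with (K1), this shows $I\subset\cW(H)$.

Let $h\colon\cL(M_0)\to\cL(M_1)$ be an isomorphism, and use it to identify both groups $Q(M_i)$ with one group $Q$. The two manifolds have the same $\tau$. By Proposition \ref{prop:seven} and (K1), there is a full bordism $W$ between them. By Lemma \ref{lem:lattice} the maps $g_0,g_1$ combine to a map $g\colon V^\#\to Q$. Put
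\[
\Lambda=g^{-1}(A).
\]
The discriminant form on $V^\#/V=T\oplus T$ is $b\oplus-b$, and $\Lambda/V$ is the antidiagonal, which is its own annihilator. So $\Lambda$ is unimodular, and $\Lambda\cap L_i=V$. For $x=x_0+x_1\in\Lambda$ with $x_i\in L_i$ we have
\[
\lambda(x,x)\equiv q(g_0x_0)-q(g_1x_1)=q(gx-g_1x_1)-q(g_1x_1)=v(gx)\pmod 2 .
\]
Hence $\Lambda$ is a form over $A$. We set $\theta(W,h)=\theta(\Lambda)$.

\begin{prop}\label{prop:delta}
\begin{enumerate}
\item As $W$ runs over the full bordisms from $M_0$ to $M_1$, the elements $\theta(W,h)$ fill exactly one coset of the image of $I$. We denote this coset by $\delta(h)\in C(\tau)$.
\item $\delta(h'h)=\delta(h')+\delta(h)$. If $h$ is induced by a polarization-preserving diffeomorphism, then $\delta(h)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W$ be full, and let $X$ be closed with a $4$-connected $B$-structure. We first construct a full bordism $W_X$, bordant to $W\sqcup X$ relative to the boundary, such that in $\cW(A)$
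\begin{equation}\label{eq:sum}
\theta(W_X,h)=\theta(W,h)+\theta(X).
\end{equation}
Surger $2$-spheres in $W\#X$ which generate the kernel of $H_2(W\#X)\to G$. The result $W_1$ has $H_2=G$ and free $H_3$. The trace is obtained from $W\#X$ by adding $3$-cells and from $W_1$ by adding $6$-cells, so the groups $H_4(-,M_i)$ are unchanged.

Now surger $3$-spheres representing a basis of $H_3(W_1)$, and call the result $W_X$. The trace $Z$ is obtained from $W_1$ by adding $4$-cells with independent boundaries, so $H_4(Z,M_i)=H_4(W_1,M_i)$. It is obtained from $W_X$ by adding $5$-cells. We get surjections
\[
H_4(W_X,M_i)\longrightarrow H_4(Z,M_i)=L_i\oplus H_4(X)
\]
which preserve intersection numbers and commute with the maps to $Q$. The manifold $W_X$ is simply connected with $H_2=G$ and $H_3=0$, and its map $g_0$ is onto, so it is full. Its intersection form is therefore nondegenerate, and the surjections are isomorphisms. This proves \eqref{eq:sum}.

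Next, $g_i$ is the map $\pi_4(W,M_i)\to\pi_4(BSO,M_i)$ given by the tangent bundle. So $\theta(W,h)$ is invariant under diffeomorphisms relative to the boundary. Connected sum with $S^4\times S^4$ adds a hyperbolic plane on which $g=0$, and does not change $\theta$ either. Given a second full bordism $W'$, choose $X$ bordant to $W'\cup-W$. Then (K2) gives $\theta(W',h)=\theta(W_X,h)$. This proves Statement 1.

For Statement 2, let $W'$ be a full bordism from $M_1$ to $M_2$, and identify all three groups $Q(M_i)$. Then $W''=W\cup_{M_1}W'$ is full, and its rational intersection form is the orthogonal sum of those of $W$ and $W'$. The lattice $V''^\#$ is generated by $H_4(W,M_0)$, $H_4(W',M_2)$ and
\[
V''\subset H_4(W'',M_1)=H_4(W,M_1)\oplus H_4(W',M_1).
\]
So $V''^\#\subset V^\#\oplus V'^\#$, and $g''$ is the restriction of $g+g'$. Hence $\Lambda''$ and $\Lambda\oplus\Lambda'$ both lie in the lattice $N=(g+g')^{-1}(A)$. Their inverse forms agree rationally, so they have the same image in the torsion-free group $\Gamma(N)$, and therefore in $\Gamma(A)$. This proves additivity. In particular $\delta(\mathrm{id})=0$, which gives the last claim.
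\end{proof}

\section{Classify $(G,w)$-spheres}\label{sec:classify}

\subsection{Construct the diffeomorphism}

\begin{proof}[Proof of Theorem \ref{thm:main}, Statement 1]
By Proposition \ref{prop:delta} it remains to realize $h$ when $\delta(h)=0$, and we may choose a full $W$ with $\theta(W,h)=0$. We use connected sums with $S^4\times S^4$ freely. Since $g(V)=A$, Proposition \ref{prop:witt} provides a Lagrangian $U'\subset\Lambda$ with $g(U')=0$.

\emph{Step 1. We arrange that $U'+V=\Lambda$.} Since $g(V)=A$, the finite group $\Lambda/V$ is generated by elements $k\in\ker g$. For such $k$ the number $\lambda(k,k)$ is even. Add a hyperbolic plane $\langle e,f\rangle$ to $V$, and consider the Eichler transformation
\[
e\mapsto e,\qquad f\mapsto f+k-\tfrac12\lambda(k,k)e,\qquad x\mapsto x-\lambda(x,k)e\quad(x\in\Lambda).
\]
It preserves $\lambda$ and $g$. It carries $U'\oplus\langle f\rangle$ to a Lagrangian in $\ker g$ whose image in $\Lambda/V$ is generated by $k$ and the image of $U'$. Repeating this proves the claim.

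Put $U=U'\cap V$, an isotropic sublattice of half rank. It is a direct summand of both $L_0$ and $L_1$. Indeed, let $x\in L_i\cap(U\otimes\Q)$. Then $x$ pairs integrally with $U'+V=\Lambda$, so $x\in\Lambda$. Hence $x\in U'$ and $x\in\Lambda\cap L_i=V$.

\emph{Step 2. Surgery on $U$ gives an $h$-cobordism.} The torsion subgroup of $H_4(W)$ maps onto $\mathrm{im}\,\tau$, and $g(U)=0$. So a basis of $U$ lifts to the kernel of $H_4(W)\to H$. This kernel is the image of $H_5(B,W)=\pi_5(B,W)$. By the Whitney trick the lifts are represented by disjoint embedded $4$-spheres. Their normal bundles are stably trivial with Euler number zero, hence trivial.

Let $W^\circ$ be the complement of open tubular neighborhoods of these spheres, and let $W'$ be the result of surgery on them. Then $W'$ is simply connected. Up to degree $5$, the homology of $(W,W^\circ)$ is $U^*$, in degree $4$. The map $L_0\to U^*$ given by $\lambda$ is onto because $U$ is a summand of $L_1=L_0^\#$. Its kernel is $U$ because $U$ is an isotropic summand of $L_0$ of half rank. Thus $H_k(W^\circ,M_0)=0$ for $k\leqslant3$, and $H_4(W^\circ,M_0)=U$ is generated by parallel copies of the spheres. These bound in $W'$, so $H_k(W',M_0)=0$ for $k\leqslant4$. The same holds for $M_1$. By duality $W'$ is an $h$-cobordism, and it yields a polarization-preserving diffeomorphism $\phi\colon M_0\to M_1$.

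\emph{Step 3. The diffeomorphism induces $h$.} The map $\phi_*$ is the composite $Q(M_0)\cong\pi_4(BSO,W')\cong Q(M_1)$. The trace $Z$ of the surgeries is obtained from $W'$ by adding $4$-cells, so $\pi_4(Z,W')=H_4(Z,W')$ is free. Let $x_0\in L_0$. By Step 1 there is $x_1\in L_1$ with $x_0-x_1\in U'$. Since $U'$ dies in $H_4(Z;\Q)$, the classes $x_0$ and $x_1$ have the same image in $\pi_4(Z,W')$, and hence in $\pi_4(BSO,W')$. So $\phi_*g_0x_0=g_1x_1$. On the other hand, $g(U')=0$ says that $hg_0x_0=g_1x_1$. As $g_0$ is onto, $\phi_*=h$.
\end{proof}

\subsection{Realize the invariants}

\begin{lem}\label{lem:handles}
Let $M$ be a $(G,w)$-sphere, $L$ a free abelian group of finite rank and $g_0\colon L\to Q(M)$ a surjection. Let $\lambda$ be a nondegenerate rational symmetric form on $L$ with $\lambda(x,x)\equiv q(g_0x)\bmod 2$. Then some full bordism starting at $M$ has $(L_0,\lambda,g_0)\cong(L,\lambda,g_0)$.
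\end{lem}

\begin{proof}
Represent the images in $\pi_4(B,M)$ of a basis of $L$ by disjoint embedded $3$-spheres with null-homotopies in $B$. These determine stable normal framings, which come from framings because $\pi_3(SO_4)\to\pi_3(SO)$ is onto. Attaching $4$-handles to $M\times[0,1]$ gives a $B$-bordism $W$ which realizes $L$ and $g_0$.

By Lemma \ref{lem:q}, its intersection form differs from $\lambda$ by an even integral form. Tubing one attaching sphere to a meridian of another changes their linking number by $\pm1$. Changing a framing by a generator of $\ker(\pi_3(SO_4)\to\pi_3(SO))$ changes a diagonal entry by $\pm2$. Neither move affects $g_0$, so we can realize $\lambda$.

The other end $M'$ has the same $\pi_1$ and $H_2$ as $M$. Since $\lambda$ is nondegenerate, $H_4(W;\Q)\to H_4(W,M';\Q)$ is an isomorphism, so $H_3(M';\Q)=0$. Finally, $W$ is full because $g_0$ is onto.
\end{proof}

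\begin{proof}[Proof of Theorem \ref{thm:main}, Statements 2 and 3]
By Proposition \ref{prop:seven}, the admissible $\tau$ are exactly those of closed $B$-manifolds, and they vanish for cyclic $G$. Given such a manifold $M$, use (K1) to make $M\to B$ $3$-connected. Surgery on a $3$-sphere of infinite order in homology lowers the third Betti number by one and preserves $\pi_1$ and $H_2$. So every admissible $\tau$ belongs to a $(G,w)$-sphere $M$.

Let $(Q,q)$ be the linking system of $M$, and let $(Q',q')$ be any system with the same $\tau$. The pushout $\widehat Q=Q\oplus_AQ'$ carries the function $\hat q(z+z')=q(z)-q'(z')$, and $\widehat Q/A=T\oplus T'$. Every nonsingular symmetric form on a finite abelian group is the discriminant form of an integral lattice \cite[Theorem 6]{Wa}. Choose such a lattice $(V,\lambda)$ for $b\oplus-b'$, and lift the projection $V^\#\to T\oplus T'$ to a map $\hat g\colon V^\#\to\widehat Q$.

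The function $x\mapsto\hat q(\hat gx)-\lambda(x,x)$ is a homomorphism $V^\#\to\Z/2$. Lift it to $\epsilon\colon V^\#\to\Z$ and replace $\hat g$ by $\hat g+\epsilon\iota$. Since $v(\iota)=1$, we now have $\hat q(\hat gx)\equiv\lambda(x,x)\bmod2$. After adding a suitable form over $A$ to $V$, we may also assume $\hat g(V)=A$.

Let $L,L'\subset V^\#$ be the preimages of $T,T'$, so that $L'=L^\#$. Apply Lemma \ref{lem:handles} to $L$, and let $M'$ be the other end of the resulting bordism $W$. By Lemma \ref{lem:lattice}, both $Q(M')$ and $Q'$ are the pushout of $A\leftarrow V\to L'$. Both quadratic functions pull back to $-\lambda(x,x)$ under the surjections from $L'$. So $\cL(M')\cong(Q',q')$, which proves Statement 3.

For Statement 2 take $M=M_0$ and $(Q',q')=(Q,q)$. The construction gives an isomorphism $h\colon\cL(M_0)\to\cL(M')$. Adding a further form $E$ over $A$ to $V$ replaces $\Lambda$ by $\Lambda\oplus E$, and so adds $\theta(E)$ to $\theta(W,h)$. By Proposition \ref{prop:witt}, $\theta(E)$ can be any element of $\cW(A)$.
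\end{proof}

\section{Compute the invariants when $H_3=0$}\label{sec:count}

If $H_3(M)=0$, then $Q(M)=A$ and $q=v$. So $\cL(M)$ is determined by $\tau$ and has no nontrivial automorphism. By Theorem \ref{thm:main}, each admissible $\tau$ belongs to exactly $|C(\tau)|$ polarized manifolds with $H_3=0$.

Suppose also that $\tau=0$. By Proposition \ref{prop:seven} and (K1), $M$ bounds a manifold $Y$ with a $4$-connected $B$-structure. By duality $H_4(Y)/\mathrm{im}\,H_4(M)$ is unimodular, and since $\tau=0$ it is a form over $H$. Let $\theta(Y)$ be its invariant, and let $S(M)\in C(0)$ be the class of $\theta(Y)$.

\begin{lem}\label{lem:S}
$S$ is a well-defined $\mathrm{Aut}(G,w)$-equivariant bijection from the polarized diffeomorphism classes with $H_3=0$ and $\tau=0$ onto $C(0)$. Connected sum with the generator of $\Theta_7$ that bounds the $E_8$-plumbing adds the class of $(8,0)$.
\end{lem}

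\begin{proof}
Let $W$ be a full bordism from $M_0=\partial Y_0$ to $M_1=\partial Y_1$, and put $X=Y_0\cup W\cup-Y_1$. By Mayer--Vietoris, $H_3(X)=0$ and $H_4(X)$ is the orthogonal sum of the three forms. So $\theta(Y_0)+\theta(W,h)-\theta(Y_1)\in I$, that is, $S(M_1)-S(M_0)=\delta(h)$. By Theorem \ref{thm:main}, $S$ is well defined and bijective. The remaining claims follow from the definition.
\end{proof}

Now let $G=\Z/n$ and $F=\Z$, and let $x$ generate $F^*$. Put $\varepsilon=0$ if $w=0$ and $\varepsilon=1$ otherwise. The dual of $H(F)$ has the basis $x^2$ and $\tilde v=\frac12(p_1+\varepsilon x^2)$, and $\tilde v$ reduces to $v$. Writing the values of $\chi$ as products, define on $\cW(H(F))$
\[
s_1=\tfrac18(\tilde v^2-\sigma),\qquad s_2=\tfrac12(x^4-\tilde vx^2),\qquad s_3=x^4 .
\]
These are integers on every generator $(1,\gamma(a))$. Taking $a$ with $(\tilde v,x^2)=(1,0),(3,0),(1,\pm1)$ shows that $(\sigma,s_1,s_2,s_3)$ is an isomorphism $\cW(H(F))\cong\Z^4$.

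\begin{prop}\label{prop:cyclic}
\begin{enumerate}
\item Let $w=0$. Put $d_3=2$ if $4\mid n$ and $d_3=1$ otherwise, and put $d_2=\gcd(n,24)/d_3$. Then $(s_1,s_2,s_3)$ induces an isomorphism $C(0)\cong\Z/28\oplus\Z/d_2\oplus\Z/d_3$. The group $\mathrm{Aut}(G)$ acts trivially.
\item Let $w\neq0$ and $n=2m$. Then $s=6s_1+5s_2-s_3$ induces an isomorphism $C(0)\cong\Z/(7\gcd(m,24))$. A unit $k$ of $\Z/n$ acts by multiplication by $85$ if $16\mid n$ and $k\equiv\pm3\bmod8$, and trivially otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
The kernel of $H(F)\to H$ is generated by the element $r$ with $p_1(r)=0$ and $x^2(r)=N=n\gcd(n,2)$. By Theorem \ref{thm:I} and Proposition \ref{prop:witt}, $C(0)$ is the quotient of $\cW(H(F))$ by
\begin{enumerate}
\item[(i)] the elements for which \eqref{eq:P} is integral on characteristic vectors;
\item[(ii)] the elements $(0,[a,r]+l\gamma(r))$ with $l\equiv\alpha\bmod2$, where $\alpha=\tilde v(a)$ and $\beta=x^2(a)$ are arbitrary;
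\item[(iii)] the element $(1,\gamma(a))$ with $p_1(a)=2$ and $x^2(a)=m^2$, provided that $n=2m$ and $\varepsilon m$ is even.
\end{enumerate}
We represent each unit of $\Z/n$ by an integer prime to $6n$.

Let $w=0$. Then
\[
P(2kx)=\frac{s_1}{28}+\frac{k^2s_2}{12}+\frac{(k^4-k^2)s_3}{24},
\]
so the quotient by (i) is $\Z/28\oplus\Z/12\oplus\Z/2$. The elements (ii) have
\[
s_1=0,\qquad s_2=\beta N+\tfrac12(lN^2-\alpha N),\qquad s_3=2\beta N+lN^2 .
\]
They generate $n\cdot(\Z/12\oplus\Z/2)$. The element (iii) has $s_1=0$ and $(s_2,s_3)=(\frac12(m^4-m^2),m^4)$. In $\Z/12\oplus\Z/2$ this is $(0,1)$ for odd $m$, it is $(6,0)$ for $m\equiv2\bmod4$, and it is zero for $4\mid m$. This gives the stated group. A unit $k$ fixes $s_1$ and sends $(s_2,s_3)$ to $(k^2s_2+\frac12(k^4-k^2)s_3,\,k^4s_3)$. This is the identity because $k^2\equiv1\bmod24$.

Let $w\neq0$. Then $16s=7x^4-14p_1x^2+3p_1^2-12\sigma$. For odd $k$ and $t=(k^2-1)/8$,
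\[
P(kx)=\frac{s}{168}+\frac{t(s_2+ts_3)}{6}\equiv\frac{(1-28t)s}{168}\pmod\Z ,
\]
because $t^2\equiv t$ and $s\equiv-s_2-s_3$ modulo $6$. So the quotient by (i) is $\Z/168$, detected by $s$. The elements (ii) have $s=7m(\beta-\alpha+lm)$, and these values generate $7m\Z$. For $m=2m'$, the element (iii) has $s=7m\cdot\frac12m'(m'^2-1)$ and adds nothing. This gives the stated group. A unit $k$ acts by $1-28t$, and $3\mid t$. Modulo $168$ this factor is $85$ if $k\equiv\pm3\bmod8$, and $1$ otherwise. Finally, $85$ acts trivially on $C(0)$ unless $8\mid m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
For cyclic $G$ we have $\tau=0$, so by Lemma \ref{lem:S} the diffeomorphism classes are the orbits of $\mathrm{Aut}(G,w)$ on $C(0)$. Multiplication by $85$ is the identity on $\Z/21$ and has six orbits on $\Z/8$. The counts in Statements 1 and 2 now follow from Proposition \ref{prop:cyclic}.

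In the non-spin case the generator of $\Theta_7\cong\Z/28$ changes $s$ by $-6$. So the inertia group consists of those $i\in\Z/28$ for which $s-6i$ lies in the orbit of $s$. It is $7\Z/28$ if $8\nmid n$, and $14\Z/28$ if $n\equiv8\bmod16$. If $16\mid n$, it is $14\Z/28$ for odd $s$ and zero for even $s$.

Let $G=(\Z/p)^2$ with $p\geqslant5$. Condition (a1) forces the cyclic sums of $\mu(t_i,x_j,x_k)$ to vanish modulo $p$. The solutions are
\[
\tau_g(y_1)=[g,e_2],\qquad\tau_g(y_2)=-[g,e_1]\qquad(g\in G).
\]
Each $\tau_g$ is admissible: define $\mu(t_i,x_j,x_k)$ by these formulas, using a lift of $g$ to $6\Z^2$, and let the other coefficients of $\mu$ vanish. The map $g\mapsto\tau_g$ is $SL_2(\Z/p)$-equivariant, so the nonzero $\tau_g$ form one orbit.

Write $A=\Z\iota\oplus\pi$. The group $\cW(A)$ contains $(0,\gamma(a)\pm[\iota,a])$ for all $a\in\pi$, and $\pi$ has odd order. Hence $\cW(A)=\cW(\Z\iota)\oplus\pi\oplus\Gamma(\pi)$. Since $384$ is invertible modulo $p$, Theorem \ref{thm:I} gives
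\[
C(\tau)=\Z/28\oplus\Gamma(\pi)\big/(\text{image of the totally symmetric }\chi).
\]
If $g\neq0$, then $\pi=\Gamma(G/\langle g\rangle)$ and the second summand vanishes. The $28$ polarized manifolds are then the connected sums of one of them with the homotopy spheres, which the Eells--Kuiper invariant distinguishes. If $g=0$, the second summand is $\Z/p$, detected by $\chi(x_1^2,x_2^2)-\chi(x_1x_2,x_1x_2)$. The group $GL_2(\Z/p)$ acts on it by the square of the determinant, with three orbits. The total is $28+3\cdot28=112$.
\end{proof}

\begin{rmk}\label{rmk:three}
On a closed spin $8$-manifold, $x^4=\frac12p_1x^2$ for every $x\in H^2(-;\Z/3)$. Lemma 4.12 of \cite{Xu} asserts the same for relative characteristic numbers, and this is false. Following \cite{Kr2}, let $Y_k$ be the $4$-disc bundle over $\CP^2$ with $w_2\neq0$, Euler number $1$ and Pontryagin number $3+4k$. The manifold $Y_k$ is spin and $H^4(\partial Y_k)=0$, but $x^4=1$ and $\frac12p_1x^2=3+2k$. Surgery on three times a generator of $\pi_2(\partial Y_k)$ gives a manifold with $H_2=\Z/3$, $H_3=0$ and $s_2\equiv-1-k\bmod3$. For $k=0,1,2$ these manifolds remain distinct after any connected sums with homotopy spheres.
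\end{rmk}

\section{Compute the bordism invariants}\label{sec:bordism}

In this section we prove Theorem \ref{thm:I} and the following result.

\begin{prop}\label{prop:seven}
For finite $G$, the homomorphism $\tau\colon\Omega_7(G)\to\mathrm{Hom}(\mathrm{Ext}(G,\Z),H)$ is injective, and its image is the set of admissible maps. If $G$ is cyclic, then $\Omega_7(G)=0$.
\end{prop}

Write $G=\bigoplus\Z/n_i=F/R$ with $F=\bigoplus\Z$ and $R=\bigoplus n_i\Z$. Let $x_i$ denote the coordinate classes in degree two, both on $B_F$ and on $B$. Then $y_i\in H^3(B)$ is the integral Bockstein of $x_i$, and there is a fibration
\begin{equation}\label{eq:fib}
B_F\longrightarrow B\xrightarrow{\ y\ }K(R,3).
\end{equation}

We begin with free groups. For a closed $B_F$-manifold $X$ and a characteristic $c\in F^*$, the spin$^c$ index $P_X(c)=\langle e^{c/2}\widehat A(X),[X]\rangle$ is an integer. It equals $(c^3-p_1c)/48$ in dimension $6$, and \eqref{eq:P} in dimension $8$. The next lemma restates the classical congruences of Wall, Jupp and Kreck--Stolz in the generality we need.

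\begin{lem}\label{lem:free}
Let $F$ be free of finite rank.
\begin{enumerate}
\item Let $k\leqslant8$. The group $\Omega_k(F)$ if $w\ne0$, or $\Omega_k(F)/\Omega_k^{Spin}$ if $w=0$, is free for even $k$ and zero for odd $k$. In particular $\Omega_7(F)=0$.
\item The map $X\mapsto P_X$ is an isomorphism from $\Omega_6(F)$ onto the odd polynomials of degree at most $3$ that are integral on characteristic vectors.
\item On $\Omega_8(F)$, the pair $(\sigma(X),P_X)$ can be any integer together with any even polynomial of degree at most $4$ that is integral on characteristic vectors.
\end{enumerate}
\end{lem}

\begin{proof}
For $F$ of rank $\rho$ and $w\neq0$ we have $\Omega_k(F)=\Omega_k^{Spin^c}((\CP^\infty)^{\rho-1})$. For $w=0$ use $\Omega_k^{Spin}(Y\times\CP^\infty)=\Omega_k^{Spin}(Y)\oplus\Omega_{k-2}^{Spin^c}(Y)$. In this range the spin$^c$ bordism groups of a point are free and lie in even degrees \cite{St}. This gives Statement 1.

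The Thom spectrum of $B_F$ is $MSpin\wedge E$, where $E$ is the Thom spectrum of a complex line bundle over $K(F,2)$, with Thom class in degree zero. The map $\Omega_k(F)\to ko_k(E)$ is bijective for $k\leqslant7$ and onto for $k=8$. By the Thom isomorphism, pairing with line bundles identifies $ku_{2d}(E)$ with the polynomials of degree at most $d$ that are integral on characteristic vectors: the standard basis goes to products of binomial coefficients. The class of $X$ goes to $P_X$.

Let $d=3$ or $4$. In the exact Bott sequence
\[
ko_{2d-1}(E)\to ko_{2d}(E)\to ku_{2d}(E)\to ko_{2d-2}(E)
\]
the first group is zero and the last is free. So $ko_{2d}(E)$ is a direct summand of $ku_{2d}(E)$. It lies in the group of polynomials with the parity of $d$ and has the same rank, so the two coincide. Finally, $\mathbb HP^2$ has $\sigma=1$ and $P=0$.
\end{proof}

We also record some standard facts about $K_i=K(\Z/n_i,2)$ for a prime power $n_i$; see \cite{EM}. The groups $H_2,H_4,H_6$ come from $\CP^\infty$, while $H_3=0$ and $H_5=\Z/\gcd(n_i,2)$. For even $n_i$, the mod $2$ cohomology is polynomial on $x_i$, $y_i$, $z_i=\Sq^2y_i$ and generators of degree at least $9$. We have $\Sq^1y_i=0$ and $\Sq^1z_i=y_i^2$, and $\Sq^1x_i$ is $y_i$ if $n_i=2$ and zero otherwise. The class $z_i$ detects $H_5(K_i)$.

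The fibration $BSpin\to B\to K(G,2)$ gives the James spectral sequence $E^2_{p,q}=H_p(-;\Omega_q^{Spin})$, for any pair of spaces over $K(G,2)$. Its differentials $d_2$ from the rows $q=0,1$ are dual to $\Sq^2_w=\Sq^2+w$ \cite{Te}. This holds in all degrees: $d_2$ is given by a fibrewise $k$-invariant over $K(\Z/2,2)$, hence by a universal combination of $\Sq^2$ and $w$, and twists by vector bundles fix the coefficients. Thus, with mod $2$ cohomology,
\begin{equation}\label{eq:E3}
(E^3_{k,2})^*=\ker\big(\Sq^2_w|_{H^k}\big),\qquad
(E^3_{k,1})^*=\frac{\{\zeta\in H^k:\Sq^2_w\zeta\text{ vanishes on integral classes}\}}{\Sq^2_wH^{k-2}} .
\end{equation}
A class that vanishes on all integral homology classes is killed by $\Sq^1$.

\subsection{Dimension $7$}

\begin{proof}[Proof of Proposition \ref{prop:seven}]
\emph{Step 1. The image.} Let $(X,x)$ be a closed $6$-dimensional $B_F$-manifold and let $t=(t_i)\in H^2(X;R)$. The holonomy of \eqref{eq:fib} along $t$ gives a $B$-structure on $X\times[0,1]$, which we denote by $\langle X,x,t\rangle$. Its ends are $B_F$-manifolds with classes $x_i$ and $x_i+n_it_i$. If both ends bound $B_F$-manifolds, we obtain a closed $B$-manifold
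\begin{equation}\label{eq:split}
M=U_0\cup\langle X,x,t\rangle\cup U_1 .
\end{equation}
On $M$ the class $y_i$ is the Mayer--Vietoris coboundary of $t_i$. So, for a suitable orientation convention, $\tau(y_i)$ is the image of $t_i\cap[X]$.

Every bordism class has the form \eqref{eq:split}. To see this, take $M$ simply connected and put $K_R=K(R,2)$. The fibre of the evaluation map $\Sigma K_R\to K(R,3)$ is the $4$-connected space $\Sigma K_R\wedge K_R$. Its sixth homotopy group vanishes, because $H_6=0$, $H_7$ is free and $\Sq^2$ is injective on $H^5$. Since $H^6(M;-)=0$, the map $y$ lifts to $\Sigma K_R$. Let $X$ be the transverse preimage of the equator. The two halves of $M$ map to cones, so they are $B_F$-manifolds, and we have \eqref{eq:split}.

By Lemma \ref{lem:free}, both ends of $\langle X,x,t\rangle$ bound if and only if the cup product form $\mu$ of $X$ satisfies (a1) and all numbers $p_1x_i$, $p_1t_i$ vanish. By the same lemma for $F\oplus R$, a form $\mu$ occurs with these numbers zero if and only if it satisfies (a2). Finally, (a3) is the formula for $t_i\cap[X]$. So the image of $\tau$ is the set of admissible maps.

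\emph{Step 2. Cyclic groups.} Let $G=\Z/n$, and put $\varepsilon=0$ if $w=0$ and $\varepsilon=1$ otherwise. Since $\Omega_7(F)=0$, the group $\Omega_7(G)$ injects into the relative group $\Omega_7(B,B_F)$, where \eqref{eq:split} becomes $\langle X,x,t\rangle$. This relative class vanishes for $t=0$. By Lemma \ref{lem:free} it therefore depends only, and additively, on the numbers
\[
a_1=x^2t,\qquad a_2=xt^2,\qquad a_3=t^3,\qquad p_1t .
\]
For \eqref{eq:split} we have $p_1t=0$ and $3a_1+3na_2+n^2a_3=0$, so $a_2$ and $a_3$ determine the rest.

For any $B_F$-manifold $(Y,x)$ with two classes $t,t'$, concatenation of cylinders gives
\[
\langle Y,x,t\rangle+\langle Y,x+nt,t'\rangle-\langle Y,x,t+t'\rangle=0 .
\]
Put $e=xtt'$, $k=t^2t'$ and $l=tt'^2$. The left side has vanishing $p_1$-number, and
\begin{equation}\label{eq:bdry}
a_1=2ne+n^2k,\qquad a_2=nl-2e,\qquad a_3=-3(k+l).
\end{equation}
Every triple $(e,k,l)$ with $k+l\equiv\varepsilon e\bmod2$ occurs. Indeed $(S^2)^3$ gives $(1+\varepsilon,0,0)$ and $(0,2,0)$, $\CP^3$ gives $(0,1,1)$, and for $\varepsilon=1$ the manifold $\CP^2\times S^2$ gives $(1,1,0)$. It remains to write the numbers of \eqref{eq:split} in the form \eqref{eq:bdry}.

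If $\varepsilon=0$, then (a2) gives $6\mid a_3$ and $a_1\equiv a_2\bmod2$. For even $n$ the number $a_1=-na_2-n^2a_3/3$ is even, and so is $a_2$. Thus we can always solve $nl-2e=a_2$, and we take $k=-a_3/3-l$.

If $\varepsilon=1$, write $n=2m$. Condition (a2) for $c=x\pm2t$ reads $12a_2\pm(6a_1+8a_3)\equiv0\bmod48$. It gives $a_2=2b_2$ and $a_3=3b_3$, with $(m+1)(b_2+b_3)$ even. Take $l=b_2+b_3$, $e=ml-b_2$ and $k=-b_3-l$. Then $e+k+l=(m-1)l$ is even, as required. Hence $\Omega_7(\Z/n)=0$.

\emph{Step 3. Reduction to homology.} Choose the basis of $G$ so that all $n_i$ are prime powers and $w(e_i)=0$ for $i>1$. Let $K^\vee=\bigvee K_i\subset K=\prod K_i$. By Step 2, Mayer--Vietoris and $\Omega_6^{Spin}=0$, the seventh bordism group over $K^\vee$ vanishes. So $\Omega_7(G)$ injects into the bordism group of the pair $(K,K^\vee)$. We show that $E^3_{5,2}=E^3_{6,1}=0$ for this pair. Its mod $2$ cohomology is spanned by the monomials involving at least two indices.

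In degree $5$, the classes $\Sq^2_w(x_iy_j)=x_iz_j+(x_i^2+wx_i)y_j$ with $i\neq j$ are independent. So $E^3_{5,2}=0$.

In degree $6$, let $\zeta=f(x)+\sum_{i<j}c_{ij}y_iy_j$ lie in the numerator of \eqref{eq:E3}. Restriction to $K(F,2)$ shows that $\Sq^2_wf=0$ in $\Z/2[x_1,x_2,\dots]$. There $\Sq^2_w$ is the tensor product of the differentials $x_i^k\mapsto(k+w(e_i))x_i^{k+1}$, so it is exact in degree $6$. On the quotient by the mixed monomials it is exact in degree $4$. Hence $f=\Sq^2_wf'$ on $K(F,2)$ for some mixed polynomial $f'$. Subtracting $\Sq^2_wf'$ from $\zeta$, we may assume $f=0$. Then
\[
0=\Sq^1\Sq^2_w\zeta=\sum_{i<j}c_{ij}\big(y_i^2y_j+y_iy_j^2+(\Sq^1w)y_iy_j\big),\qquad \Sq^1w\in\{0,y_1\}.
\]
The coefficient of $y_iy_j^2$ is $c_{ij}$, so $\zeta=0$. As $H_3(K,K^\vee)=0$, it follows that $\Omega_7(G)$ injects into
\[
H_7(K,K^\vee)=\bigoplus_{i<j}H_7(K_i\wedge K_j)\oplus\bigoplus_{i<j<k}H_7(K_i\wedge K_j\wedge K_k).
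\]

\emph{Step 4. Injectivity.} Suppose $M$ has $\tau=0$. In the K\"unneth sequence of $K_i\wedge K_j$, the image of $[M]$ in $\Tor(H_2K_i,H_4K_j)\subset H_4K_j$ is a component of $\pm\tau(y_i)$, so it vanishes. The same holds with $i$ and $j$ exchanged. The remaining terms $H_2\otimes H_5$ and $H_5\otimes H_2$ are detected by $x_iz_j$ and $z_ix_j$. By Wu's formula $\Sq^2_w(x_iy_j)$ vanishes on $M$, so $x_iz_j=(x_i^2+wx_i)y_j$ there, and this is zero because $\tau=0$.

A triple smash product is acyclic unless the three orders are powers of one prime, so suppose $n_k$ divides $n_i$ and $n_j$. Its $7$-cycles are the triples $(a,b,c)$ with $n_ia+n_jb+n_kc=0$, in the basis dual to $y_ix_jx_k$, $x_iy_jx_k$, $x_ix_jy_k$. The boundaries are generated by $(n_k,0,-n_i)$ and $(0,n_k,-n_j)$. So a class is determined by $a$ and $b$ modulo $n_k$, and these are components of $\tau$. Thus every component of $[M]$ vanishes.
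\end{proof}

\subsection{Dimension $8$}

We need the homogeneous space $X_0=G_2/SO_4$. It is a simply connected spin manifold with $H_2=\Z/2$, $H_3=0$, $H_4=\Z$, $\sigma=1$ and $p_1^2=4$. Its mod $2$ cohomology ring is $\Z/2[x,y]/(x^3+y^2,x^2y)$, with $y=\Sq^1x$ and $\Sq^2y=xy$ \cite[\S17]{BH}. An element $a\in\ker w$ with $2a=0$ defines a map $\Z/2\to G$, and so a $B$-manifold $X_a$.

\begin{lem}\label{lem:G2}
We have $y\Sq^2y\neq0$ on $X_0$, and $\theta(X_a)=(1,\gamma(\iota+\gamma(a)))$.
\end{lem}

\begin{proof}
First, $y\Sq^2y=x^4\neq0$. Choose the generator of $H_4(X_0)$ on which $p_1=2$. The rank $3$ bundle $E$ associated with a projection $SO_4\to SO_3$ has $w_2(E)=x$, so $\fP(x)=p_1(E)\bmod4$. The value $k$ of $p_1(E)$ on the generator is odd, as $x^2\neq0$. The Dirac operator twisted by $E\otimes\mathbb C$ has index $(k^2-k)/12$, so $k\equiv1\bmod4$. Hence the generator maps to $(2,\gamma(a))\in H$.
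\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
A pair $(\sigma,\chi)$ with the symmetry required in the definition of $I_0$ is determined by $\sigma$ and $P$. So Lemma \ref{lem:free} shows that $I_0$ is the image of $\Omega_8(F)$. In particular $I_0\subset I$, and $I_0$ does not depend on $F$.

The fibration \eqref{eq:fib} gives a spectral sequence
\begin{equation}\label{eq:ss}
\widetilde H_p(K(R,3);\Omega_q(F))\Longrightarrow\Omega_{p+q}(B,B_F).
\end{equation}
For $p=3,\dots,8$ the groups $H_p(K(\Z,3))$ are $\Z,0,\Z/2,0,\Z/3,\Z/2$. After inverting $2$, the only term of total degree $8$ is therefore $E_{6,2}=\Lambda^2R\otimes F$. The automorphism $-1$ of $F$ acts on this term by $-1$, but it acts trivially on $H$. So for every $X\in\Omega_8(G)$, some $2$-power multiple of $X+(-1)_*X$ comes from $\Omega_8(F)$, and $\theta(X+(-1)_*X)=2\theta(X)$. This proves Statement 1.

The inclusion of the Sylow $2$-subgroup of $G$ induces a $2$-local equivalence on $B$. So for Statement 2 we may assume that $G$ is a $2$-group.

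\emph{Cyclic groups.} Let $G=\Z/n$. If $w\neq0$, the only term of total degree $8$ in \eqref{eq:ss} is $H_8(K(\Z,3))$, which is detected by $y\Sq^2y$. If $w=0$, compare \eqref{eq:fib} with the trivial fibration with fibre $BSpin$. The groups $\widetilde H_p(K(\Z,3);\widetilde\Omega_q^{Spin}(\CP^\infty))$ vanish for $p+q=8$. So $\Omega_8(B,B_F)$ injects into $\widetilde\Omega_8^{Spin}(K(\Z,3))$, which is $\Z/2$ \cite[Theorem 3.5]{JU}.

In both cases the image of $\Omega_8(F)$ has index at most $2$ in $\Omega_8(G)$. Let $a\in G$ have order $2$. The inclusion $\Z/2\to\Z/n$ pulls $y$ back to $y$. So if $w(a)=0$, then $X_a$ represents the other coset by Lemma \ref{lem:G2}. If $w(a)\ne0$, then $n=2$ and $B=BSO$. The index is then $1$, because $\Omega_8^{SO}$ is generated by the spin$^c$ manifolds $\CP^4$ and $\CP^2\times\CP^2$.

\emph{The spin case.} Let $w=0$. Stably, $K(G,2)$ splits into the smash products $K_J=\bigwedge_{i\in J}K_i$, and $K(F,2)$ splits compatibly into spaces $K'_J$. We have treated $|J|\leqslant1$, so let $|J|\geqslant2$. We claim that
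\begin{equation}\label{eq:inj}
\Omega_8^{Spin}(K_J,K_J')\longrightarrow H_8(K_J,K_J')\quad\text{is injective.}
\end{equation}
The term $E^2_{4,4}$ vanishes. The only possible relative mod $2$ class of degree $6$ is $y_iy_j$, and $\Sq^2(y_iy_j)\neq0$, so $E^3_{6,2}=0$. Modulo the classes $\Sq^2(x_iy_j)$, a relative class of degree $7$ has the form $\zeta=\sum f_k(x)y_k$ with $f_k$ quadratic. If it lies in the numerator of \eqref{eq:E3}, then
\[
0=\Sq^3\zeta=\sum_k\big(f_ky_k^2+(\Sq^1f_k)z_k+(\Sq^3f_k)y_k\big).
\]
The coefficient of $z_k$ gives $\Sq^1f_k=0$. So $f_k$ is a sum of squares and of monomials $x_ix_j$ with $n_i,n_j\geqslant4$. Then $\Sq^3f_k=0$, and hence $f_k=0$. Thus $E^3_{7,1}=0$, which proves \eqref{eq:inj}.

By \eqref{eq:inj} it suffices to compute $\theta$ on spin classes which generate the image of $\widetilde\Omega_8^{Spin}(K_J)$ in $N_J=H_8(K_J)/\mathrm{im}\,H_8(K_J')$. For $|J|\geqslant4$ we have $N_J=0$.

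For $J=\{i,j\}$, the K\"unneth theorem gives $N_J=\Tor(H_2,H_5)\oplus\Tor(H_5,H_2)=(\Z/2)^2$, detected by $y_iz_j$ and $z_iy_j$. The sum of these classes is $\Sq^2(y_iy_j)$, so they agree on spin manifolds. Let $a_i\in\Z/n_i$ be the element of order $2$. Both classes are nonzero on $X_{a_i+a_j}-X_{a_i}-X_{a_j}+X_0$, which lies in the summand $J$. So the first family in \eqref{eq:exc} accounts for this summand.

Finally let $J=\{1,2,3\}$, and let $P_i\subset K_i$ be the Moore space $S^2\cup_{n_i}e^3$. Then $N_J=H_8(P_1\wedge P_2\wedge P_3)=\Tor(\Z/n_1,\Tor(\Z/n_2,\Z/n_3))$ is cyclic of order $d=\min n_i$. The inclusion $(\Z/d)^3\subset G$ induces an isomorphism on this group, so we may assume $G=(\Z/d)^3$. A generator $\kappa$ evaluates to $1$ on each of the mod $2$ classes $y_1y_2x_3$, $y_1x_2y_3$ and $x_1y_2y_3$.

Since $K_J$ is $5$-connected, a class in $H_8(K_J)$ comes from spin bordism if and only if $\Sq^2(x_1x_2x_3)$ vanishes on it. This holds for $\kappa$ if $d\geqslant4$, and for $\kappa+[\CP^2\times S^2\times S^2]$ if $d=2$. Let $X$ be a corresponding spin class in the summand $J$. We have
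\[
\theta(X)\in\Z\oplus\Gamma(H)=\Z\oplus\Z\oplus\Gamma(G)\oplus\Gamma(\Gamma(G)).
\]
The class $X$ is killed by the three projections $G\to(\Z/d)^2$, so the first three components vanish. The last depends only on the image of $[X]$ in $H_8(K(G,2))$.

On $P_1\times P_2\times P_3$, the tautological class with coefficients $\Gamma(G)$ is the sum of the three classes $x_ix_j[e_i,e_j]$. Each comes from a $6$-dimensional complex, and their pairwise products vanish because $x_i^2=0$. So the Pontryagin square vanishes on $\kappa$. The intersection form of $\CP^2\times S^2\times S^2$ is hyperbolic, and this manifold contributes
\[
[\gamma(e_1),[e_2,e_3]]+[[e_1,e_2],[e_1,e_3]].
\]
Thus $\theta(X)$ is zero for $d\geqslant4$, and belongs to the second family in \eqref{eq:exc} for $d=2$. Conversely, all elements \eqref{eq:exc} lie in $I$ by naturality.
\end{proof}

\section{The Witt type invariant}\label{sec:witt}

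Let $A$ be a finitely generated abelian group with a surjection $v\colon A\to\Z/2$. Crowley and Nagy \cite{CNa} showed that $\theta$ classifies forms over $A$ up to metabolic summands. We need a version in which only hyperbolic planes with $g=0$ are added, so we give a direct proof.

\begin{prop}\label{prop:witt}
\begin{enumerate}
\item The values of $\theta$ on forms over $A$ are exactly the elements of $\cW(A)$. Each value is attained by a form with $g$ onto.
\item Let $A=E/R$ with $E$ free of finite rank. Then $\cW(E)\to\cW(A)$ is onto. Its kernel is $0\oplus D$, where $D$ is generated by the elements $[a,r]+k\gamma(r)$ with $a\in E$, $r\in R$ and $k\equiv v(a)\bmod2$.
\item Let $\Lambda$ be a form over $A$ with $g$ onto and $\theta(\Lambda)=0$. After adding hyperbolic planes on which $g=0$, the form has a Lagrangian contained in $\ker g$.
\end{enumerate}
\end{prop}

\begin{proof}
The forms of rank one are $\langle\pm1\rangle$, with the generator mapped to some $a$ with $v(a)=1$. They have $\theta=\pm(1,\gamma(a))$. Adding both forms for the same $a$ does not change $\theta$. It makes any form odd and indefinite, hence diagonalizable. Such elements $a$ generate $A$, so repeated additions make $g$ onto. This proves Statement 1.

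In Statement 2 surjectivity is clear. The form $\left(\begin{smallmatrix}0&1\\1&-k\end{smallmatrix}\right)$, with its basis mapped to $r,a$, has $\theta=(0,[a,r]+k\gamma(r))$. So $0\oplus D$ lies in the kernel. Conversely, let $(0,\chi)$ lie in the kernel. The kernel of $\Gamma(E)\to\Gamma(A)$ is generated by the elements $\gamma(r)$ and $[a,r]$, and $D$ contains all $[r,r']$, including $2\gamma(r)$. Modulo $D$ we may therefore assume $\chi=\gamma(r)$ for a single $r\in R$.

Let $\tilde v\in E^*$ lift $v$. The congruences
\[
\chi(\varphi,\varphi)\equiv\chi(\varphi,\tilde v)\bmod 2\quad(\varphi\in E^*),\qquad \chi(\tilde v,\tilde v)\equiv\sigma\bmod8
\]
hold on the generators of $\cW(E)$, hence on all of it. As $\tilde v(r)$ is even, the first shows that $r=2a$ for some $a\in E$. The second then shows that $\tilde v(a)$ is even. Thus $\gamma(r)=[a,r]\in D$.

For Statement 3, lift $g$ to $\tilde g\colon\Lambda\to E$. By Statement 2, $\chi=\tilde g_*\lambda^{-1}$ lies in $D$. Replacing the lift $\tilde g$ by $\tilde g+\lambda(x,\cdot)r$ adds $[\tilde gx,r]+\lambda(x,x)\gamma(r)$ to $\chi$. Adding a hyperbolic plane whose basis lifts to $r,r'\in R$ adds $[r,r']$. Since $g$ is onto, $\tilde gx$ can be any element of $E$ modulo $R$. So these two moves add any generator of $D$ or its negative, and we can arrange $\chi=0$.

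Now $\tilde g^*E^*\subset\Lambda^*\cong\Lambda$ is isotropic. A unimodular lattice of signature zero is rationally hyperbolic, so by Witt's theorem $\tilde g^*E^*$ lies in a Lagrangian $U$. Then $U=U^\perp\subset\ker\tilde g\subset\ker g$.
\end{proof}

\end{document}
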